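# A short proof of quasi-polynomial approximation for restricted max-min allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poláček and Svensson showed that restricted max-min fair allocation has a $1/(4+\epsilon)$-approximation running in time $n^{O(\frac1\epsilon\log n)}$. We give a short, self-contained proof of a stronger statement: ratio $1/4$ in time $n^{O(\log n)}$. The algorithm is a four-step recursion, and the analysis follows a single number.

## 1. Introduction

We are given players $P$, resources $R$ with rational values $v_j\ge 0$, and for each player $i$ a set $R_i\subseteq R$ of desired resources. Write $n=|P|+|R|$ and $v(S)=\sum_{j\in S}v_j$. An *allocation* gives the players disjoint sets $S_i\subseteq R_i$, and its value is $\min_i v(S_i)$. Let $\mathrm{OPT}$ be the largest value of an allocation.

The configuration LP of Bansal and Sviridenko [5] with target $T$ has a variable $x_{i,C}\ge0$ for each player $i$ and each *configuration* $C\subseteq R_i$ with $v(C)\ge T$. Its constraints are

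$$\sum_C x_{i,C}\ge 1\quad(i\in P),\qquad\qquad \sum_i\sum_{C\ni j}x_{i,C}\le 1\quad(j\in R).$$

Let $T^*$ be the largest feasible target. Every allocation gives an LP solution, so $T^*\ge \mathrm{OPT}$.

### Previous results

Asadpour, Feige and Saberi [3] proved $\mathrm{OPT}\ge T^*/4$ by adapting Haxell's hypergraph matching argument [10]. Their local search has an exponential time bound. Poláček and Svensson [13] found an allocation of value $T^*/(4+\epsilon)$ in time $n^{O(\frac1\epsilon\log n)}$, for every $\epsilon\in(0,1]$.

Annamalai, Kalaitzis and Svensson [2] made the search polynomial, with a worse constant. Davies, Rothvoss and Zhang [9] gave a cleaner version based on matroids. Cheng and Mao [8] reached $T^*/(4+\epsilon)$ in time $n^{\mathrm{poly}(1/\epsilon)}$, which is the best known polynomial-time guarantee.

Better bounds on $T^*/\mathrm{OPT}$ are known without efficient algorithms. They are $23/6$ (Jansen and Rohwedder [12], Cheng and Mao [7]), $3.808$ [8], $3.534$ (Haxell and Szabó [11]) and $3.4$ (Boehmer and Huang [6]).

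### What is new

**Theorem 1.** *A deterministic combinatorial algorithm finds an allocation of value at least $T^*/4$ in time $n^{O(\log n)}$.*

This implies the theorem of [13] for all $\epsilon\in(0,1]$ at once. As in [13], the LP is never solved, and time bounds omit a factor polynomial in the bit length of the values.

The main contribution is the proof, which occupies Section 2 and uses no outside result. The proof in [13] needs:

- an alternating tree whose distances treat large and small resources differently;
- a procedure that collapses and prunes the tree, and an invariant about its truncations;
- a lexicographic signature vector;
- a layer-growth lemma, proved by constructing a dual LP solution.

The polynomial-time algorithms [2, 8, 9] keep the layers and add lazy updates, together with disjoint-path or matroid-exchange arguments. Our proof uses none of these, and it has no parameter to tune.

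With different weights, the same proof gives value $6T^*/23$, and also makes Haxell's theorem constructive at its exact threshold, both in quasi-polynomial time (Section 3). To my knowledge, these two results and Theorem 1 are new. For ratio $1/(4+\epsilon)$ with $\epsilon$ fixed, the algorithm of [8] remains asymptotically faster.

### The idea

To give a bundle to an unmatched player, we evict the $m$ players whose bundles conflict with it, forbid all the resources involved, and recurse. Each unmatched player pays for 3 units of forbidden weight, and the eviction forbids at most $2m+1$ units.

If $m=1$ we only break even, but one recursive call finishes the job, so the recursion does not branch. If $m\ge2$ we make a profit. Treating a maximal family of such bundles together multiplies our surplus by at least $6/5$. Hence the recursion branches only $O(\log n)$ times along any path.

Minimal bundles, blocking edges and the estimates in Lemma 2 come from [10, 3, 13]. Collecting a maximal family of edges before going deeper is from [13]. A recursive form of this kind of search appears in [4]. The new step is to branch only on edges with at least two blockers, so that the profit on these edges replaces the slack $\epsilon$.

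## 2. Proof of Theorem 1

Given a target $T>0$, we will either find an allocation of value at least $T/4$ or correctly report that $T>T^*$. Scale the values so that $T=4$.

An *edge* $e$ consists of a player $p(e)$ and an inclusion-minimal subset of $R_{p(e)}$ of value at least 1. Unions of edges, and the words *meets*, *avoids* and *disjoint*, refer only to these resource sets. Player $i$ has an edge avoiding $X\subseteq R$ exactly when $v(R_i\setminus X)\ge1$. In that case we can find one by greedily deleting resources from $R_i\setminus X$.

A *matching* is a set of pairwise disjoint edges with distinct players. We want a matching that matches every player.

Define the *weight* of $X\subseteq R$ by $w(X)=\sum_{j\in X}\min(v_j,3)$.

**Lemma 2.**

(a) *If $T\le T^*$ and no player in $U\subseteq P$ has an edge avoiding $X$, then $w(X)\ge3|U|$.*

(b) *If an edge $e$ meets each of the edges $b_1,\dots,b_m$, where $m\ge1$, then $w(e\cup b_1\cup\dots\cup b_m)\le 2m+1$.*

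*Proof.* (a) Every configuration $C$ of a player in $U$ has $v(C\setminus X)<1$. Hence $v(C\cap X)>3$, and so $w(C\cap X)\ge3$. For a feasible LP solution $x$ we get
$$3|U|\le\sum_{i\in U}\sum_C x_{i,C}\,w(C\cap X)\le w(X).$$

(b) Suppose one of the edges is a single resource $j$. Then $v_j\ge1$ and $j\in e$. By minimality, $e$ and hence every $b_k$ consists of $j$ alone, so the union has weight at most 3.

Otherwise, use the fact that a proper subset of an edge has value less than 1. Each $b_k$ is the union of two proper subsets of itself, and $e\setminus\bigcup_k b_k$ is a proper subset of $e$. The total value is therefore less than $2m+1$. ∎

### The algorithm

The following procedure matches one more player without using the forbidden resources $F$. It keeps a set $A$ of candidate edges, in which a player may have several edges. An *abort* stops the whole computation for the target $T$.

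> **Extend$(M,F)$**
>
> Let $U$ be the set of players unmatched by $M$, and set $A\leftarrow\emptyset$.
>
> **Repeat:** Let $B$ be the set of edges of $M$ that meet an edge of $A$. Let $X$ be the union of $F$ and all edges in $A\cup B$. Perform the first step that applies.
>
> 1. *Some $e\in A$ meets no edge of $M$.* Return $M+e$.
> 2. *Some $e\in A$ meets exactly one edge $b$ of $M$.* Let $N\leftarrow$ Extend$(M-b,\ F\cup e\cup b)$. Return $N+e$ if $N$ matches $p(b)$, and $N+b$ otherwise.
> 3. *Some player in $U$ has an edge avoiding $X$.* Add one such edge to $A$.
> 4. *Otherwise:* If $w(X)<3|U|$, abort. If not, let $N\leftarrow$ Extend$(M\setminus B,\ X)$ and set $M\leftarrow N\cup\{b\in B: N\text{ does not match }p(b)\}$.

By Lemma 2(a), an abort in any call proves that $T>T^*$.

The *surplus* of a call is
$$s=3|U|-w(F).$$
A call is *valid* if $M$ is a matching that avoids $F$ and $s>0$.

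**Lemma 3.** *A valid call either aborts or returns a matching that avoids $F$ and matches the players of $M$ and exactly one more. Its loop runs $O(n^2)$ times. Its recursive calls are valid and have smaller matchings. It makes*

- *at most one call in step 2, with surplus at least $s$;*
- *at most $n^2$ calls in step 4, each with surplus at least $\frac65s$.*

*Proof.* We use induction on $|M|$. We check that each step either returns a correct answer, aborts, or preserves the following invariants, which hold initially.

- **(I)** $M$ is a matching that avoids $F$, and its unmatched players are exactly $U$.
- **(II)** The edges of $A$ belong to players in $U$, avoid $F$, and are pairwise disjoint. Each edge of $M$ meets at most one of them.

*Step 1.* The answer is correct by (I) and (II).

*Step 2.* The matching $M-b$ avoids $F\cup e\cup b$. There is one more unmatched player, and by Lemma 2(b) the forbidden weight grows by at most 3. So the recursive call is valid and has surplus at least $s$.

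If it returns, then $N$ avoids $F\cup e\cup b$ and matches the players of $M-b$ and one more. If that player is $p(b)$, then $N$ matches the same players as $M$, so $N+e$ is a correct answer. Otherwise that player is in $U$, so $N+b$ is a correct answer.

*Step 3.* The new edge avoids $F$, the edges of $A$, and the edges of $M$ that already meet an edge of $A$. So (II) is preserved.

*Step 4.* Suppose the step does not abort, and put $\Delta=w(X)-w(F)$. Since $w(X)\ge3|U|$, we have $\Delta\ge s$. Steps 1 and 2 do not apply, so each $e\in A$ meets $m_e\ge2$ edges of $M$. By (II), $\sum_{e\in A}m_e=|B|$. Lemma 2(b) now gives
$$s\ \le\ \Delta\ \le\ \sum_{e\in A}(2m_e+1)\ \le\ \tfrac52|B|. \tag{1}$$
In particular $B\neq\emptyset$. The smaller matching $M\setminus B$ avoids $X$, and the recursive call has surplus
$$s+3|B|-\Delta\ \ge\ s+\tfrac15\Delta\ \ge\ \tfrac65 s. \tag{2}$$
So the call is valid.

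If it returns, then $N$ avoids $X$ and matches the players of $M\setminus B$ and one more. That player is not in $U$, because step 3 did not apply. It is therefore $p(b)$ for some $b\in B$, and the new $M$ is $N\cup(B-b)$. Since $N$ avoids $F$ and all edges in $A\cup B$, both invariants are preserved, and the new $B$ is $B-b$.

*Number of iterations.* The edges of $A$ are nonempty and disjoint, so step 3 is performed at most $n$ times. The set $B$ starts empty, has at most $n$ edges, and loses one in each step 4. So each step 3 is followed by at most $n$ calls in step 4 before another step applies. Steps 1 and 2 end the call. ∎

### Running time

Start with $M=\emptyset$ and repeat $M\leftarrow$ Extend$(M,\emptyset)$ until every player is matched. Each of these at most $n$ calls is valid and has surplus at least 3. By Lemma 3, we either abort or obtain an allocation of value at least $1=T/4$.

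Consider the recursion tree of one such call. Along a path from the root, the surplus never decreases and never exceeds $3n$. So the path contains at most $\log_{6/5}n$ calls made in step 4.

Group the calls into *chains* by joining each call to the call it makes in step 2, if any. A chain has at most $n$ calls, since the matchings shrink along it. Hence each chain starts at most $n^3$ other chains through step 4. The chains thus form a tree with at most $n^3$ children per node and depth at most $\log_{6/5}n$. In total there are $n^{O(\log n)}$ calls, each doing polynomial work of its own.

### Choosing the target

Scale the original values to integers. Then $T^*$ is an integer in $[0,v(R)]$. Starting from $\ell=0$ and $h=v(R)+1$, binary search over integer targets maintains an allocation of value at least $\ell/4$ and the inequality $h>T^*$. When $h=\ell+1$, we have $\ell\ge T^*$. This proves Theorem 1. ∎

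## 3. Two further consequences

This section is not needed for Theorem 1. Consider any family of nonempty edges in which we can find, in polynomial time, an edge of a given player avoiding a given set whenever one exists. Suppose there are nonnegative resource weights $w$, numbers $c>d\ge0$, and a constant $0<\theta<1$ with the following properties.

- **(a′)** If no player in $U$ has an edge avoiding $X$, then $w(X)\ge c|U|-d$.
- **(b′)** If $e$ meets each of $b_1,\dots,b_m$, then $w(e\cup b_1\cup\dots\cup b_m)$ is at most $c$ for $m=1$, and at most $\theta cm$ for $m\ge2$.

Replace $3|U|$ by $c|U|-d$ in the abort test and in the surplus. Then (1) becomes $s\le\Delta\le\theta c|B|$, and (2) becomes $s+c|B|-\Delta\ge s/\theta$. The rest of the proof of Lemma 3 is unchanged, and the surplus stays between $c-d$ and $cn$.

Thus (b′) bounds the number of calls by $n^{O(\log(cn/(c-d)))}$. Property (a′) rules out an abort, so every player gets matched.

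**Corollary 4.** *An allocation of value at least $\frac6{23}T^*$ can be found in time $n^{O(\log n)}$.*

*Proof.* Scale the target to $T=23/6$ and define edges as in Section 2. We use the weights of Jansen and Rohwedder [12]: $w_j=5/2$ if $v_j\ge1$, and $w_j=\min(v_j,5/6)$ otherwise. Take $c=5/2$, $d=0$ and $\theta=13/15$.

For (a′), assume $T\le T^*$. A configuration $C$ of a player in $U$ has $v(C\cap X)>17/6$. If $C\cap X$ contains a resource of value at least 1, or three resources of value above $5/6$, then $w(C\cap X)\ge5/2$. Otherwise truncation loses at most $2/6$, and the same bound holds. Now sum as in Lemma 2(a).

For (b′), if one of the edges is a single resource, then so is the union, and its weight is $5/2$. Otherwise all resources involved have $w_j\le\min(v_j,5/6)$. An edge with two resources has weight at most $5/3$. An edge with three or more has value below $3/2$, because deleting its least valuable resource removes at most a third of the value and leaves less than 1.

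For $m\ge2$, the union therefore has weight at most $1+\frac53m\le\frac{13}6m=\theta cm$. For $m=1$, either the union has at most three resources, or one edge has value below $3/2$ and the other adds less than 1. In both cases the weight is at most $5/2$.

Binary search finishes the proof as before. ∎

**Corollary 5.** *Suppose the edges are listed explicitly, each consisting of a player and between 1 and $r\le n$ resources. Suppose that for every $U\subseteq P$, every set of resources meeting all edges of the players in $U$ has more than $(2r-1)(|U|-1)$ elements. Then a matching of all players can be found in time $n^{O(\log n)}$ times a polynomial in the input size.*

Existence is Haxell's theorem [10]. Annamalai [1] gave a polynomial-time algorithm for fixed $r$ and fixed $\epsilon>0$, under the stronger hypothesis with $2r-1+\epsilon$ in place of $2r-1$.

*Proof.* Take $w(X)=|X|$, $c=2r-1$, $d=c-1$ and $\theta=3/4$. Then (a′) is the hypothesis. The union in (b′) has at most $r+m(r-1)$ elements. This equals $c$ for $m=1$ and is at most $\frac34cm$ for $m\ge2$. ∎
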